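\documentclass[10pt,oneside]{amsart}
\usepackage[centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\DD}{\mathfrak D}
\newcommand{\An}{\mathfrak A}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Cc}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

\begin{document}

\title{Circle actions and trisection diagrams for surgery on 2--knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gay and Meier that turns a doubly
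pointed trisection diagram of a 2--knot into trisection diagrams for sphere
surgery, Gluck surgery, blowdown, and $(\pm4)$--rational blowdown. The first
three operations are treated at once, by cutting the orbit space of a circle
action into three wedges. The proof uses no relative trisections, open books,
handleslides, or destabilizations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, a \emph{2--knot} $(X,\Kk)$ consists of a closed, connected,
oriented, smooth 4--manifold $X$ and a smooth 2--sphere $\Kk\subset X$. Meier
and Zupan~\cite{MZ} proved that every 2--knot is encoded by a trisection diagram
with two marked points. Puncturing the diagram at these points and joining the
punctures by three suitable arcs gives an \emph{arced diagram} $\DD^\circ$.

Gay and Meier~\cite{GM} showed that four cut-and-paste operations along $\Kk$
can each be performed by attaching a fixed piece to $\DD^\circ$, much as integer
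surgery on a classical knot attaches a tube to a doubly pointed Heegaard diagram.
The pieces are an annulus $\DD_{B^3\times S^1}$ with three parallel arcs, an
annulus $\DD_\fa$ whose first arc is twisted once, its mirror
$\overline\DD_\fa$, and two twice-punctured tori $\DD_{B_{\pm4}}$. They are
defined in Section~\ref{sec:diagrams}. Our purpose is to give a simpler proof of
their theorem.

\begin{thmx}[Gay--Meier]\label{thm:surgery}
Let $\DD^\circ$ be an arced diagram obtained from a doubly pointed
$(g;k_1,k_2,k_3)$--trisection diagram of $(X,\Kk)$. In each row below, if $\Kk$
has the given self-intersection, then the given diagram is a trisection diagram
of the given type for the result of the operation along $\Kk$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cclll}
 & \Kk\cdot\Kk & \text{operation} & \text{diagram} & \text{type}\\ \hline
(1) & 0 & \text{sphere surgery} & \DD^\circ\cup\DD_{B^3\times S^1}
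    & (g+1;k_1+1,k_2+1,k_3+1)\\
(2) & 0 & \text{Gluck surgery} & \DD^\circ\cup\DD_\fa
    & (g+1;k_1,k_2+1,k_3)\\
(3) & +1 & \text{blowdown} & \DD^\circ\cup\DD_\fa
    & (g+1;k_1,k_2+1,k_3+1)\\
    & -1 & \text{blowdown} & \DD^\circ\cup\overline\DD_\fa
    & (g+1;k_1,k_2+1,k_3+1)\\
(4) & \pm4 & \text{rational blowdown} & \DD^\circ\cup\DD_{B_{\mp4}}
    & (g+2;k_1+1,k_2+1,k_3+1)
\end{array}
\]
\end{thmx}

The arXiv version of~\cite{GM} prints the types in (2) and (3) as
$(g+1;k_1+1,k_2+1,k_3+1)$ and $(g+1;k_1,k_2+1,k_3)$. These are misprints: one has
$\chi(X)=2+g-k_1-k_2-k_3$, and Gluck surgery preserves $\chi$ while blowdown
lowers it by one. The signs in (4) are those of~\cite[Lemma~5.2]{GM}.

The proof in~\cite{GM} treats the exterior of $\Kk$ as a relatively trisected
manifold with an open book on its boundary~\cite{CGP}, and applies the gluing
theorem of Castro and Ozbagci~\cite{CO}. That theorem does not apply to the
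twisted annulus, so (2) and (3) are reached indirectly. Larger diagrams are glued
on, three sequences of handleslides and destabilizations reduce the results, and
a composition law for gluing maps identifies the Gluck twist. We know of no other
proof. Later work quotes the theorem, as in~\cite{IO}, or extends the relative
theory to other surgeries~\cite{KM,AM}.

Our proof rests on two observations. First, each sector of the exterior has a
collar of its outer face as a boundary summand. Any 1--handlebody can therefore
be attached along that face, and the filling need not be relatively trisected.
Second, $B^3\times S^1$, $B^4$, and $S^2\times D^2$ carry circle actions with
orbit space a 3--ball and with zero, one, and two fixed points. Cutting the ball
into three wedges cuts the filling into three 1--handlebodies. The annulus in
(1)--(3) is the preimage of the common axis, and its twisting counts the fixed
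points in a wedge. In (2), the gluing map is the Gluck twist by construction.

Several ingredients have precedents. The decomposition of the exterior and the
use of the conic in (4) come from~\cite{GM}, and Proposition~\ref{prop:fill} is an
elementary variant of the gluing theorem of~\cite{CO}. Circle actions were applied
to Gluck twists by Gordon~\cite{Gor} and Pao~\cite{Pao}, and recording fixed
points by Euler numbers in the orbit space is classical~\cite{Fin}. Our
computation of the twisting is a form of the Picard--Lefschetz formula; for
Lefschetz singularities in trisection theory, see~\cite{CGP,CO,Hay}.
Meier~\cite{Mei} earlier expressed a particular Gluck twist in a spun
4--manifold by Dehn twists on a diagram.

\subsection*{Organization}
Section~\ref{sec:diagrams} fixes definitions and describes the pieces.
Section~\ref{sec:filling} shows how to trisect a filled exterior.
Section~\ref{sec:surgery} constructs the fillings and proves
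Theorem~\ref{thm:surgery}, and Section~\ref{sec:examples} gives examples.

\section{Trisections, 2--knots, and their diagrams}\label{sec:diagrams}

We work smoothly and round corners without comment. Write
$Z_k=\natural^k(S^1\times B^3)$. A \emph{$(g;k_1,k_2,k_3)$--trisection}
$X=X_1\cup X_2\cup X_3$ has sectors $X_i\cong Z_{k_i}$ that meet in genus $g$
handlebodies
\[
H_\alpha=X_3\cap X_1,\qquad H_\beta=X_1\cap X_2,\qquad H_\gamma=X_2\cap X_3
\]
with common boundary $\Sigma=X_1\cap X_2\cap X_3$. The letter $\delta$ stands for
any of $\alpha,\beta,\gamma$. We orient $\Sigma$ so that it has an oriented
neighborhood $D^2\times\Sigma$ in which $H_\alpha,H_\beta,H_\gamma$ lie over three
radii in clockwise order.

A \emph{trisection diagram} $(\Sigma;\alpha,\beta,\gamma)$ records, for each
$\delta$, a system of $g$ disjoint curves that bound disks in $H_\delta$ and have
connected complement in $\Sigma$. It determines $X$ up to orientation-preserving
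diffeomorphism~\cite{GK,LP}. Reversing the orientation of $\Sigma$ gives the
\emph{mirror} diagram, written with a bar, which describes $\overline X$.

\begin{definition}\label{def:pointed}
A trisection diagram with two points $x_\pm\in\Sigma$ is a \emph{doubly pointed
diagram} of $(X,\Kk)$ if $\Kk$ is transverse to the trisection and
\begin{enumerate}
\item $\Kk\cap\Sigma=\{x_+,x_-\}$;
\item each $D_i=\Kk\cap X_i$ is a boundary-parallel disk;
\item each $\omega_\delta=\Kk\cap H_\delta$ is an arc that misses a system of
disks bounded by $\delta$ and is boundary-parallel in the ball obtained by
cutting along them.
\end{enumerate}
\end{definition}

\begin{definition}
Remove small open disks around $x_\pm$ to get $\Sigma^\circ$. An \emph{arced
diagram} $\DD^\circ=(\Sigma^\circ;\alpha,\beta,\gamma;\fa,\fb,\fc)$ has, in
addition, three embedded arcs that run from one boundary circle to the other and
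have the same endpoints. They are disjoint from $\alpha$, $\beta$, $\gamma$,
respectively, and satisfy
\begin{equation}\label{eq:arcs}
[\fa-\fb]\in\langle\alpha,\beta\rangle,\qquad
[\fb-\fc]\in\langle\beta,\gamma\rangle\qquad\text{in }H_1(\Sigma^\circ;\Z).
\end{equation}
\end{definition}

Gay and Meier require that $\fa$ and $\fb$ become equal after slides over $\alpha$
and $\beta$ and isotopies fixing their endpoints, and likewise for $\fb$ and $\fc$.
This implies~\eqref{eq:arcs}, so all of their arced diagrams are covered.

Let $\DD'=(F;\alpha',\beta',\gamma';\fa',\fb',\fc')$ be another oriented surface
with two boundary circles, three systems of curves, and three such arcs. To form
$\DD^\circ\cup\DD'$, glue $\partial\Sigma^\circ$ to $\partial F$ by any
orientation-reversing diffeomorphism that matches the endpoints of the arcs. The
first curve system consists of $\alpha$, $\alpha'$, and $\fa\cup\fa'$, and the
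other two are formed in the same way.

\subsection{The annuli}
Let $t$ be the right-handed Dehn twist about the core of an oriented annulus. Let
$\An(m,n)$ be this annulus, with no closed curves and with spanning arcs
satisfying $\fa'=t^m(\fb')$ and $\fb'=t^n(\fc')$. It has a symmetry exchanging its
two boundary circles. Set
\[
\DD_{B^3\times S^1}=\An(0,0),\qquad \DD_\fa=\An(1,0),\qquad
\overline\DD_\fa=\An(-1,0).
\]

\subsection{The conic}
Let $B_{+4}$ be the exterior of a smooth conic $\Cc\subset\CP^2$, which is a sphere
of self-intersection $4$, and let $B_{-4}=\overline{B_{+4}}$. Let $\DD_{B_{+4}}$ be
any arced diagram obtained from a doubly pointed $(1;0,0,0)$--diagram of
$(\CP^2,\Cc)$, and let $\DD_{B_{-4}}$ be its mirror. Gay and Meier take the doubly
pointed diagram from~\cite{MZ}. Our proof applies to every choice, and for
completeness we exhibit one, using an equation studied by Zupan~\cite{Zup}.

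\begin{example}
Trisect $\CP^2$ by the bidisks $X_i=\{|z_i|=\max_j|z_j|\}$, and take
$\Cc=\{z_1z_2+z_2z_3+z_3z_1=0\}$. By cyclic symmetry it suffices to check
Definition~\ref{def:pointed} in $X_3$ and $H_\alpha$. In the coordinates
$x=z_1/z_3$, $y=z_2/z_3$ on $X_3$, we have $H_\alpha=\{|x|=1\}$, and $\Cc\cap X_3$ is
the graph of $\psi(x)=-x/(1+x)$ over the disk
\[
\Omega=\{|x|\le1,\ \operatorname{Re}x\ge-\tfrac12\}.
\]
Here $|\psi|=1$ exactly on the line $\operatorname{Re}x=-\frac12$, which meets the
unit circle transversally in two points. The segments
\[
\{x\}\times\bigl[\psi(x),\,\psi(-\tfrac12+i\operatorname{Im}x)\bigr],
\qquad x\in\Omega,
\]
sweep out a parallelism from the graph to $\partial X_3$. Those with $|x|=1$ sweep
out a parallelism from $\omega_\alpha$ to $\Sigma$ that misses the meridian disk
$\{x=-1\}$ of $H_\alpha$. So the torus $\Sigma$, with the curves $\{z_3=-z_1\}$,
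$\{z_1=-z_2\}$, $\{z_2=-z_3\}$ and the points
$[e^{\pm2\pi i/3}:e^{\mp2\pi i/3}:1]$, is a doubly pointed diagram of the conic.
\end{example}

\section{Filling 2--knot exteriors}\label{sec:filling}

Fix $(X,\Kk)$ and $\DD^\circ$. Choose a thin closed tubular neighborhood $N$ of
$\Kk$ such that $N\cap X_i$ is the part lying over $D_i$. Once $\Kk$ is oriented,
$\pi\colon Y=\partial N\to\Kk$ is a principal circle bundle with Euler number
$\Kk\cdot\Kk$. Let $E=X\setminus\operatorname{int}N$, so that
$\Sigma^\circ=\Sigma\cap E$, and put
\[
E_i=X_i\cap E,\qquad H_\delta^\circ=H_\delta\cap E,\qquad
T_i=\pi^{-1}(D_i),\qquad P_\delta=\pi^{-1}(\omega_\delta).
\]
Each $T_i$ is a solid torus and each $P_\delta$ is an annulus.

\begin{lemma}\label{lem:collar}
We have $E_i\cong Z_{k_i}\natural\,(T_i\times I)$ and
$H^\circ_\delta\cong H_\delta\,\natural\,(P_\delta\times I)$. Here $T_i$ and
$P_\delta$ correspond to $T_i\times\{0\}$ and $P_\delta\times\{0\}$, and the sums are
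taken away from these faces.
\end{lemma}

\begin{proof}
Let $D$ be a boundary-parallel disk of codimension two in a manifold $M$. A
neighborhood of the parallelism exhibits $(M,D)$ as the boundary sum of $M$ with
$(D\times D^2,D\times\{0\})$, taken along a ball in $D\times\partial D^2$. Removing
a tubular neighborhood of $D$ from this summand leaves $(D\times S^1)\times I$.
Apply this to $D_i$ and to $\omega_\delta$.
\end{proof}

\begin{lemma}\label{lem:section}
There is a section $\sigma$ of $Y$ over the disk $D_1\cup D_2$ such that
$\fa\cup\sigma(\omega_\alpha)$, $\fb\cup\sigma(\omega_\beta)$, and
$\fc\cup\sigma(\omega_\gamma)$ bound disks in $H^\circ_\alpha$, $H^\circ_\beta$, and
$H^\circ_\gamma$, respectively.
\end{lemma}

\begin{proof}
Cutting $H_\alpha^\circ$ along the $\alpha$ disks gives the exterior of an
unknotted arc in a ball. This is a solid torus bounded by two longitudinal annuli,
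one of which is $P_\alpha$. The arc $\fa$ spans the other, so some spanning arc
$\hat\fa$ of $P_\alpha$ completes it to a meridian. After an isotopy fixing its
endpoints, $\hat\fa$ is a section over $\omega_\alpha$, constant near $x_\pm$ in
fixed local trivializations. Define $\hat\fb$ and $\hat\fc$ in the same way.

The loop $\hat\fa-\hat\fb$ is a section over $\partial D_1$. It is homologous in
$E_1$ to $\fa-\fb$, which is null-homologous in $E_1$ by~\eqref{eq:arcs}. By
Lemma~\ref{lem:collar}, the map $H_1(T_1)\to H_1(E_1)$ is injective. The loop is
therefore null-homologous in $T_1\cong D_1\times S^1$, so the section extends over
$D_1$. Likewise $\hat\fb-\hat\fc$ extends over $D_2$.
\end{proof}

Fix such a section $\sigma$.

\begin{definition}
A \emph{filling of type $(h;l_1,l_2,l_3)$} is a compact 4--manifold $W$ with
$\partial W$ identified with $Y$, together with a decomposition
$W=W_1\cup W_2\cup W_3$, locally modeled on a trisection and transverse to
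$\partial W$, such that
\begin{enumerate}
\item $W_i\cong Z_{l_i}$ and $W_i\cap Y=T_i$;
\item $F=W_1\cap W_2\cap W_3$ is connected, and the pairwise intersections
$V_\delta$ are genus $h$ handlebodies with $\partial V_\delta=F\cup P_\delta$.
\end{enumerate}
A \emph{diagram} of the filling is a tuple
$\DD'=(F;\alpha',\beta',\gamma';\fa',\fb',\fc')$ with the following property, and
its analogues for $\beta$ and $\gamma$. The $h-1$ curves of $\alpha'$ and the arc
$\fa'$ are disjoint and have connected complement in $F$, and the curves of
$\alpha'$ and the closed curve $\fa'\cup\sigma(\omega_\alpha)$ bound disks in
$V_\alpha$. We orient $W$ and $F$ so as to extend the orientations of $E$ and
$\Sigma^\circ$.
\end{definition}

No condition is imposed on the position of $T_i$ in $\partial W_i$.

\begin{proposition}\label{prop:fill}
If $\DD'$ is a diagram of a filling $W$ of type $(h;l_1,l_2,l_3)$, then
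$\DD^\circ\cup\DD'$ is a $(g+h;k_1+l_1,k_2+l_2,k_3+l_3)$--trisection diagram of
$E\cup W$.
\end{proposition}

\begin{proof}
Attaching a collar along part of the boundary does not change a manifold. Hence
Lemma~\ref{lem:collar} gives
\[
E_i\cup_{T_i}W_i\cong Z_{k_i}\natural\,W_i\cong Z_{k_i+l_i},\qquad
H^\circ_\delta\cup_{P_\delta}V_\delta\cong H_\delta\,\natural\,V_\delta .
\]
So the sets $E_i\cup W_i$ form a trisection of the stated type, with central
surface $\Sigma^\circ\cup F$. The curves of $\alpha$ and $\alpha'$ bound disks in
$H^\circ_\alpha\cup V_\alpha$. So does $\fa\cup\fa'$, by joining two disks along
$\sigma(\omega_\alpha)$. These $g+h$ curves are disjoint. Their complement is
connected, because $\Sigma^\circ\setminus(\alpha\cup\fa)$ and
$F\setminus(\alpha'\cup\fa')$ are connected and meet. The same applies to $\beta$
and $\gamma$.
\end{proof}

\section{Surgeries and their diagrams}\label{sec:surgery}

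\subsection{The operations}
\emph{Sphere surgery}, \emph{blowdown}, and \emph{rational blowdown} apply when
$\Kk\cdot\Kk$ is $0$, $\pm1$, and $\pm4$. They glue $B^3\times S^1$, $B^4$, and
$B_{\mp4}$, respectively, to $E$. The gluing map does not matter, since every
diffeomorphism of the boundary of one of these manifolds extends over
it~\cite{LP,Cerf,FS}.

Let $B\subset\C\times\R$ be the unit ball, and write points of $S^2=\partial B$ as
$(u,s)$. When $\Kk\cdot\Kk=0$, \emph{Gluck surgery}~\cite{Glu} identifies $N$ with
$S^2\times D^2$ by any trivialization and reglues it by
\[
\tau\colon S^2\times S^1\to S^2\times S^1,\qquad \tau((u,s),w)=((uw,s),w).
\]

\subsection{Fillings from circle actions}\label{subsec:actions}
Each of the following is a circle action on a manifold $W$ that is free away from
finitely many interior fixed points. It comes with a surjection $q\colon W\to B$
whose fibers are the orbits, which is a submersion away from the fixed points,
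and which satisfies $q^{-1}(\partial B)=\partial W$.
\begin{enumerate}
\item[(a)] $W=B\times S^1$, with $q$ the projection. There are no fixed points, and
the bundle $\partial W\to\partial B$ is trivial.
\item[(b)] $W=B^4\subset\C^2$, with $\lambda\cdot(z,w)=(\lambda z,\lambda w)$ or the
inverse action, and $q(z,w)=(2z\bar w,|z|^2-|w|^2)$. There is one fixed point. The
boundary is the Hopf bundle, and the two actions give the two Euler numbers
$\pm1$.
\item[(c)] $W=S^2\times D^2$, with
\[
\lambda\cdot((u,s),w)=((\lambda^{-1}u,s),\lambda w),\qquad
q((u,s),w)=\bigl(uw,\ \tfrac12 s(1+|w|^2)\bigr).
\]
There are two fixed points, $((0,\pm1),0)$. The formulas show that $\tau$ is an
isomorphism of principal bundles from $q\colon\partial W\to S^2$ to the product
bundle $S^2\times S^1\to S^2$.
\end{enumerate}

Only in (c) do the properties of $q$ need checking. For $r>0$, the level
$\{|w|=r\}$ is a circle bundle over the ellipsoid with semiaxes
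$r,r,\frac12(1+r^2)$. The semiaxes have positive derivative in $r$, so $q$ is a
submersion on $\{w\neq0\}$ and the ellipsoids foliate the complement in $B$ of the
segment $\{0\}\times[-\frac12,\frac12]$. The orbits in $\{w=0\}$ correspond
bijectively to the points of that segment. There $dq=(u\,dw,\frac12ds)$, which is
onto when $u\ne0$.

Now take one of these models whose boundary has Euler number $\Kk\cdot\Kk$. Cut $B$
into three convex wedges $B_1,B_2,B_3$ by three half-planes bounded by a common
line. The line meets $B$ in a chord $L$, not necessarily a diameter, and the
half-planes meet $B$ in disks
\[
\Delta_\alpha=B_3\cap B_1,\qquad\Delta_\beta=B_1\cap B_2,\qquad
\Delta_\gamma=B_2\cap B_3 .
\]
Choose these so that no fixed point lies over any $\Delta_\delta$ and the number
$m_i$ of fixed points over $B_i$ is at most one. Identify $\Kk$ with $\partial B$ so
that $D_i=B_i\cap\partial B$, and orient $\Kk$ accordingly. Glue $W$ to $E$ by any
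isomorphism of principal bundles $\partial W\to Y$. Let $e_i$ be the Euler number
of $q$ over the sphere $\partial B_i$.

\begin{lemma}\label{lem:wedges}
We have $|e_i|=m_i$ and $e_1+e_2+e_3=\Kk\cdot\Kk$. The sets $W_i=q^{-1}(B_i)$ form a
filling of type $(1;1-m_1,1-m_2,1-m_3)$ with diagram $\An(e_1,e_2)$.
\end{lemma}

\begin{proof}
If $m_i=0$, then $W_i\cong B_i\times S^1\cong Z_1$ and $e_i=0$. If $m_i=1$, take a
small invariant round 4--ball $U$ about the fixed point. The action on $\partial U$
is a Hopf action, and $q(\partial U)$ is a smooth sphere that cobounds a copy of
$S^2\times I$ with $\partial B_i$. Over this shell $q$ is a circle bundle. So $W_i$
is $U$ with a collar attached, whence $W_i\cong Z_0$ and $e_i=\pm1$. The formula
for the sum holds because the disks $\Delta_\delta$ cancel in pairs in
$\partial B_1+\partial B_2+\partial B_3$, leaving $\partial B$.

Each $V_\delta=q^{-1}(\Delta_\delta)$ is a solid torus, and $F=q^{-1}(L)$ is an
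annulus. Thus we have a filling of the stated type. Since
$\partial\Delta_\delta=\omega_\delta\cup L$, we may extend $\sigma$ from the arc
$\omega_\delta$ to a section over $\Delta_\delta$. Its image is a disk in $V_\delta$,
bounded by $\sigma(\omega_\delta)$ and a spanning arc of $F$. The three spanning
arcs $\fa',\fb',\fc'$ obtained in this way form a diagram of the filling.

The sections over $\Delta_\alpha$, $D_1$, and $\Delta_\beta$ together give a section
over the sphere $\partial B_1$ slit along $L$. Its values on the two sides of the
slit are $\fa'$ and $\fb'$. The Euler number $e_1$ is the degree of this section
around the slit, so $\fa'$ and $\fb'$ differ by $|e_1|$ twists.

To find the sign, direct $L$ upward so that, seen from above,
$\Delta_\alpha,\Delta_\beta,\Delta_\gamma$ run clockwise. The orientation of $W$ is
(base, fiber), as is that of $\partial N$, and so the orientation of $F$ is
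($L$, fiber). If $\mu$ is the class of a fiber and the arcs are directed upward,
this means that $[t(\fb')-\fb']=-\mu$. Facing the slit from outside $B_1$, one sees
$\Delta_\beta$ on the right. The positive loop around the slit therefore goes up
the $\beta$ side and down the $\alpha$ side, and $[\fb'-\fa']=e_1\mu$. Hence
$\fa'=t^{e_1}(\fb')$, up to isotopy fixing the endpoints. Since $\sigma$ is also
defined over $D_2$, the same argument gives $\fb'=t^{e_2}(\fc')$.
\end{proof}

\subsection{Fillings from other 2--knots}
The next lemma recovers the description of normal connected sums in the last
example of~\cite{GM}.

\begin{lemma}\label{lem:sum}
Let $\DD'$ be an arced diagram obtained from a doubly pointed
$(g';k_1',k_2',k_3')$--diagram of a 2--knot $(X',\Kk')$ with
$\Kk'\cdot\Kk'=-\Kk\cdot\Kk$. For a suitable orientation-reversing gluing, the
exterior $E'$ of $\Kk'$ is a filling of type $(g'+1;k_1'+1,k_2'+1,k_3'+1)$ with
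diagram $\DD'$.
\end{lemma}

\begin{proof}
Identify $\Kk'$ with $\Kk$ so that $D_i'=D_i$ and so that the marked points are
paired as the boundary circles are in $\DD^\circ\cup\DD'$. The Euler numbers are
opposite, so there is a bundle isomorphism $\varphi\colon Y'\to Y$ that reverses the
direction of the fibers. Let $\sigma'$ be the section of $Y'$ given by
Lemma~\ref{lem:section}. Then $\varphi\circ\sigma'$ and $\sigma$ differ by a map
$D_1\cup D_2\to S^1$. Its domain is a disk, so it extends over $\Kk$. Rotating the
fibers by the extension, we arrange that $\varphi\circ\sigma'=\sigma$. The claim is
now Lemmas~\ref{lem:collar} and~\ref{lem:section} for $(X',\Kk')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surgery}}

\begin{proof}
In each case we name a filling and apply Proposition~\ref{prop:fill}.

(1) Use model (a). By Lemma~\ref{lem:wedges}, it is a filling of type $(1;1,1,1)$
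with diagram $\An(0,0)=\DD_{B^3\times S^1}$.

(2) Use model (c), with one fixed point over $B_1$ and the other over $B_3$.
Trivialize $N$ over $\Kk=S^2$ and take $\tau$ as the bundle isomorphism
$\partial W\to Y$. Then $E\cup W$ is the result of Gluck surgery, by definition.
Lemma~\ref{lem:wedges} gives $e_2=0$ and $e_1=-e_3=\pm1$. The number $e_1$ depends
only on which fixed point lies over $B_1$, so the wedges can be chosen to give
either sign. With $e_1=1$, the filling has type $(1;0,1,0)$ and diagram
$\An(1,0)=\DD_\fa$.

(3) Use model (b), with the fixed point over $B_1$. By Lemma~\ref{lem:wedges}, we
have $e_2=e_3=0$ and $e_1=\Kk\cdot\Kk$. The filling has type $(1;0,1,1)$. Its
diagram is $\DD_\fa$ if $\Kk\cdot\Kk=1$ and $\overline\DD_\fa$ if $\Kk\cdot\Kk=-1$.

(4) Apply Lemma~\ref{lem:sum} to the conic if $\Kk\cdot\Kk=-4$, and to its mirror if
$\Kk\cdot\Kk=4$. This makes $B_{\mp4}$ a filling of type $(2;1,1,1)$ with diagram
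$\DD_{B_{\mp4}}$.
\end{proof}

\begin{remark}
The handedness of $\DD_\fa$ can be matched with any other convention as follows. In
(2), the proof shows that both choices work. In (3), only one choice gives a
trisection diagram at all. Indeed, the first homology of the closed surface modulo
$\gamma$, $\alpha$, and $\fc\cup\fc'$ is that of the unknot exterior
$H^\circ_\gamma\cup H^\circ_\alpha$, namely $\Z^{k_3}\oplus\Z\mu$. By the type found
in (3), the curve $\fa\cup\fa'$ is zero in this group. With the opposite twist it
equals $\pm2\mu$, so the resulting Heegaard diagram has torsion in its first
homology.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
The unknot in $S^4$ has a doubly pointed diagram of genus zero, with
$\DD^\circ=\An(0,0)$. Part (1) gives three parallel curves on a torus, the
$(1;1,1,1)$--diagram of $S^1\times S^3$. Part (2) gives two parallel curves and a
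third that meets each once, the $(1;0,1,0)$--diagram of $S^4$.
\end{example}

\begin{example}
Placing the fixed points over other wedges recovers the variants
in~\cite[Remarks~5.4 and~5.6]{GM}. For Gluck surgery, the six placements give
$\An(\pm1,0)$, $\An(\mp1,\pm1)$, and $\An(0,\pm1)$, so any one of the three arcs may
be twisted in either direction. For a $(\pm1)$--blowdown, the three placements give
$\An(\pm1,0)$, $\An(0,\pm1)$, and $\An(0,0)$. In particular, the untwisted annulus
also describes the blowdown, with type $(g+1;k_1+1,k_2+1,k_3)$.
\end{example}

\begin{thebibliography}{CGPC18}

\bibitem[AM19]{AM}
J.~R. Aranda and J.~Moeller, \emph{Diagrams of $\star$-trisections},
arXiv:1911.06467.

\bibitem[Cer68]{Cerf}
J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois
$(\Gamma_4=0)$}, Lecture Notes in Mathematics, vol.~53, Springer, 1968.

\bibitem[CGPC18]{CGP}
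N.~A. Castro, D.~T. Gay, and J.~Pinz\'on-Caicedo, \emph{Diagrams for relative
trisections}, Pacific J. Math. \textbf{294} (2018), 275--305.

\bibitem[CO17]{CO}
N.~A. Castro and B.~Ozbagci, \emph{Trisections of 4--manifolds via Lefschetz
fibrations}, arXiv:1705.09854.

\bibitem[Fin78]{Fin}
R.~Fintushel, \emph{Classification of circle actions on 4--manifolds}, Trans.
Amer. Math. Soc. \textbf{242} (1978), 377--390.

\bibitem[FS97]{FS}
R.~Fintushel and R.~J. Stern, \emph{Rational blowdowns of smooth 4--manifolds},
J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem[GK16]{GK}
D.~Gay and R.~Kirby, \emph{Trisecting 4--manifolds}, Geom. Topol. \textbf{20}
(2016), 3097--3132.

\bibitem[Glu62]{Glu}
H.~Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer.
Math. Soc. \textbf{104} (1962), 308--333.

\bibitem[GM18]{GM}
D.~Gay and J.~Meier, \emph{Doubly pointed trisection diagrams and surgery on
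2--knots}, arXiv:1806.05351.

\bibitem[Gor76]{Gor}
C.~McA. Gordon, \emph{Knots in the 4--sphere}, Comment. Math. Helv. \textbf{51}
(1976), 585--596.

\bibitem[Hay17]{Hay}
K.~Hayano, \emph{On diagrams of simplified trisections and mapping class groups},
arXiv:1711.02790.

\bibitem[IO23]{IO}
T.~Isoshima and M.~Ogawa, \emph{Trisections induced by the Gluck surgery along
certain spun knots}, arXiv:2305.12042.

\bibitem[KM18]{KM}
S.~Kim and M.~Miller, \emph{Trisections of surface complements and the Price
twist}, arXiv:1805.00429.

\bibitem[LP72]{LP}
F.~Laudenbach and V.~Po\'enaru, \emph{A note on 4--dimensional handlebodies},
Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem[Mei17]{Mei}
J.~Meier, \emph{Trisections and spun 4--manifolds}, arXiv:1708.01214.

\bibitem[MZ17]{MZ}
J.~Meier and A.~Zupan, \emph{Bridge trisections of knotted surfaces in
4--manifolds}, arXiv:1710.01745.

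\bibitem[Pao78]{Pao}
P.~S. Pao, \emph{Nonlinear circle actions on the 4--sphere and twisting spun
knots}, Topology \textbf{17} (1978), 291--296.

\bibitem[Zup22]{Zup}
A.~Zupan, \emph{Hexagonal lattice diagrams for complex curves in $\CP^2$},
arXiv:2209.04274.

\end{thebibliography}

\end{document}
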